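# Holonomy of angular momentum in nonlinear gravity and its exact relation to the supertranslation ambiguity

Claude

*Autonomous unpublished manuscript*

## Abstract

Flanagan and Nichols showed that observers who compare angular momenta by affine transport disagree after a burst of linearized gravitational waves with memory. Their holonomy is also nontrivial for large loops in the Schwarzschild spacetime, and they left open how to isolate the part due to supertranslations. We solve this problem in the nonlinear theory. Affine transport, and each of its curvature-coupled generalizations, has a limit at future null infinity. The limiting holonomy is trivial in an interval of retarded time if and only if the shear can be transformed away there. For a burst of any amplitude we obtain the holonomy in closed form. It depends only on the memory, and it determines the memory.

We also show that the change in Bondi-Metzner-Sachs (BMS) angular momentum between two stationary eras is the average, over observers, of the change that they measure locally. Finally, we give a local transport law that is asymptotically path independent for all ten components of the momenta on large loops in stationary regions. Its holonomy across a burst is a pure translation fixed by the memory.

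## I. INTRODUCTION AND SUMMARY

### A. Holonomy and the supertranslation ambiguity

The symmetry group of future null infinity, $\mathscr I^+$, contains infinitely many Poincaré subgroups, related by supertranslations [1]. Each has its own angular momentum. A stationary era singles out one subgroup, but the subgroups preferred before and after a burst of radiation differ by the supertranslation that encodes the gravitational-wave memory [2].

Flanagan and Nichols [3] sought an operational version of this ambiguity. Their observers measure a pair $(P^a,J^{ab})$ from the local curvature and compare values along a curve with tangent $k^a$. The comparison uses the case $\kappa=0$ (affine transport) of

$$
\nabla_kP^a=-\kappa R^a{}_{bcd}k^bJ^{cd},\qquad \nabla_kJ^{ab}=P^ak^b-k^aP^b. \tag{1.1}
$$

They related the holonomy to memory, and computed it for linearized waves on flat space. They also found large loops in the Schwarzschild spacetime whose holonomy does not tend to the identity. They concluded that the holonomy does not isolate the BMS ambiguity.

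Flanagan, Nichols, Stein, and Vines [4] introduced $\kappa$ and refined the measurement. In stationary regions they found that $\kappa=-1/4$ gives asymptotic path independence for a seven-parameter family of pairs, including the measured one. They did not treat radiation. Later work computed the holonomy for small loops [5], for narrow loops between flat regions [6], in nonlinear plane waves [7], and for neighboring observers at large radius [8]. The four-parameter family of laws in [6] reduces to (1.1) in vacuum. The supertranslation ambiguity concerns observers at finite angular separation around a massive source, and we know of no nonlinear calculation for that case.

Our results are the following.

- **Limit at null infinity.** For every $\kappa$, the law (1.1) has an explicit limit at $\mathscr I^+$. Its holonomy is trivial in an interval of retarded time exactly when a supertranslation removes the shear there (Sec. III).

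- **Exact holonomy of a burst.** For any amplitude and any separation of the observers, the holonomy is given by Eq. (4.1). The source need not be stationary before or after the burst. The holonomy determines the memory and vanishes only when the memory does (Sec. IV).

- **BMS charges from local measurements.** The supertranslation ambiguity of the BMS angular momentum is a sum of holonomies. Between stationary eras, the change in that charge is an average of local measurements (Sec. V).

- **Large loops.** A modified local law removes the Schwarzschild holonomy for all ten components of $(P^a,J^{ab})$, including on loops that approach spatial infinity, and retains the memory (Sec. VI).

For $\kappa=0$, our limiting connection corresponds to the Poincaré connection on $\mathscr I^+$ studied by Herfray [9], which refines Ashtekar's description of the radiative data [10]. Its flatness criterion, and the description of memory as a transition between flat connections, are known in that language. Our contribution for $\kappa=0$ is to obtain it from the observers' transport and to derive the operational results above. A direction-dependent center of mass, like the one in Sec. V, also occurs in Helfer's twistor definition of angular momentum [11].

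### B. Why the mass of the source drops out

A rough argument shows how our results are consistent with the Schwarzschild example of [3]. Refer the angular momentum to a point near the source, so that the observer's position vector is approximately $r\ell^a$, with $\ell^a$ outgoing and null. The translation produced by an area element $dS^{cd}$ is then of order $rR^a{}_{bcd}\ell^b dS^{cd}$.

Since $\ell^a$ is a principal null direction, this vanishes for area elements tangent to the outgoing light cones. Only the extent $\delta u$ of the loop in retarded time contributes, and it gives a translation of order $M\delta u/r$. The loops of [3] have $\delta u\sim r$, so the effect survives. It disappears for loops that converge to a curve on $\mathscr I^+$. The effect of radiation remains finite in that limit.

### C. Methods and organization

Section II defines the spacetimes and the components in which limits are taken. Sections III–VI derive the four results, and Sec. VII states their limitations. Appendix A computes the connection coefficients, and Appendix B completes the proof of Theorem 2.

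We set $G=c=1$ and use the signature $(-+++)$, with $[\nabla_c,\nabla_d]v^a=R^a{}_{bcd}v^b$. We write $(v\wedge w)^{ab}=v^aw^b-w^av^b$, so that $(v\wedge w)z=v(w\cdot z)-w(v\cdot z)$. Capital indices refer to the unit sphere, with metric $q_{AB}$, area form $\varepsilon_{AB}$, and derivative $D_A$. Brackets $\langle\cdot\rangle$ denote the average over the sphere. An overdot is a derivative along a curve.

## II. ANGULAR MOMENTUM NEAR NULL INFINITY

### A. Class of spacetimes

We consider metrics that are vacuum near $\mathscr I^+$ and have the Bondi-Sachs form [1,12]

$$
ds^2=-Ue^{2\beta}du^2-2e^{2\beta}du\,dr+r^2h_{AB}(d\theta^A-V^Adu)(d\theta^B-V^Bdu). \tag{2.1}
$$

For some $0<\epsilon\le1$, we assume

$$
\begin{aligned}
U&=1-2m/r+O(r^{-1-\epsilon}), & \beta&=O(r^{-2}),\\
h_{AB}&=q_{AB}+C_{AB}/r+O(r^{-1-\epsilon}), & V^A&=-c^A/(2r^2)+O(r^{-2-\epsilon}).
\end{aligned} \tag{2.2}
$$

Here $m(u,\theta)$ is the mass aspect, $C_{AB}(u,\theta)$ is the trace-free shear, and $c_A=D^BC_{AB}$. The news is $N_{AB}=\partial_uC_{AB}$.

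The coefficients are smooth. The remainder estimates hold uniformly for bounded $u$, and they persist under up to two applications of $\partial_u$, $r\partial_r$, and $D_A$. A smooth $\mathscr I^+$ has $\epsilon=1$. We make no assumption about the size of the shear or news.

### B. Bondi components of the momenta

Define the frame

$$
\ell=e^{-2\beta}\partial_r,\qquad n=\partial_u-\tfrac12U\partial_r+V^A\partial_A,\qquad e_A=r^{-1}(h^{-1/2})_A{}^B\partial_B. \tag{2.3}
$$

Its nonzero inner products are $\ell\cdot n=-1$ and $e_A\cdot e_B=q_{AB}$.

In a fixed Minkowski vector space let $T=(1,\mathbf 0)$ and $L=(1,\hat{\mathbf x}(\theta))$, where $\hat{\mathbf x}$ is the unit radial vector. Put $\underline L=T-\frac12L$ and $L_A=D_AL$. Then

$$
D_AL_B=q_{AB}(T-L),\qquad D_A(L\wedge L^A)=2L\wedge T. \tag{2.4}
$$

Let $\phi$ be the isometry that sends $(\ell,n,e_A)$ to $(L,\underline L,L_A)$. We define the *Bondi components* of $(P^a,J^{ab})$ by

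$$
\mathsf P=\phi P,\qquad \mathsf J=\phi J+X\wedge\mathsf P,\qquad X=uT+rL. \tag{2.5}
$$

In flat space, $\mathsf J$ is the angular momentum about the coordinate origin. For a fixed source, $J^{ab}$ grows like $r$ while $\mathsf J$ stays bounded. **All limits below are limits of Bondi components.** These are the quantities that can be compared with BMS charges.

### C. Change of Bondi frame

For a function $\alpha$ on the sphere, define

$$
\mathcal C_{AB}[\alpha]=-2D_AD_B\alpha+q_{AB}D^2\alpha,\qquad
\xi[\alpha]=\alpha T-D^A\alpha\,L_A+\tfrac12(D^2\alpha)L. \tag{2.6}
$$

A shear of the form $\mathcal C[\alpha]$ has electric parity. Where there is no news, it is removed by the supertranslation $u'=u+\alpha$.

At each $\theta$, the vector $\xi[\alpha]$ is the unique translation for which $-\xi\cdot L$ matches $\alpha$ in value, gradient, and Laplacian. In particular, $\xi[\alpha]$ is constant when $\alpha$ contains only $l\le1$ harmonics. If $C_{AB}=\mathcal C_{AB}[\alpha]$, then $c_A=-D_A(D^2+2)\alpha$, and Eq. (2.4) gives

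$$
D_B\,\xi[\alpha]=\tfrac12\left(C^A{}_BL_A-c_BL\right). \tag{2.7}
$$

Under a supertranslation $\alpha$ followed by a Lorentz transformation $\Lambda$, the Bondi components at bounded $u$ change by

$$
\mathsf P'=\Lambda\mathsf P+O(r^{-1}),\qquad \mathsf J'=\Lambda\left(\mathsf J+\xi[\alpha]\wedge\mathsf P\right)\Lambda^{T}+O(r^{-1}). \tag{2.8}
$$

To derive this, write $\mathsf J=\phi(J+x\wedge P)$ with $x=r\ell+u(n+\frac12\ell)$. The Bondi gauge conditions extend a supertranslation to the interior as

$$
u'=u+\alpha-\frac{|D\alpha|^2}{2r}+O(r^{-2}),\quad r'=r+\tfrac12D^2\alpha+O(r^{-1}),\quad \theta'^A=\theta^A-\frac{D^A\alpha}{r}+O(r^{-2}).
$$

Thus $\ell'=-\nabla u'=\ell-r^{-1}D^A\alpha\,e_A+O(r^{-2})$ and $\phi'=\phi+O(r^{-1})$. It follows that $\phi(x'-x)=\xi[\alpha]+O(r^{-1})$.

For a Lorentz transformation, the coordinate change contains neither $C_{AB}$ nor $m$ at these orders. The flat-space relations $x'=x$ and $\phi'=\Lambda\phi$ therefore hold up to $O(r^{-1})$. This proves (2.8), which shows that triviality of a limiting holonomy does not depend on the Bondi frame.

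## III. TRANSPORT AND HOLONOMY AT NULL INFINITY

This section finds the limit of (1.1) and determines when its holonomy is trivial.

### A. Limit of the transport laws

We say that a family of piecewise smooth curves, labeled by $R\to\infty$, *approaches* $\mathscr I^+$ if

$$
r\ge R,\qquad |u|\le K,\qquad \int\left(|\dot u|+|\dot r|/r+|\dot\theta|\right)ds\le K, \tag{3.1}
$$

with $K$ independent of $R$. Define two one-forms on $\mathscr I^+$,

$$
\Gamma_0=\tfrac12N^A{}_B\,L\wedge L_A\,d\theta^B,\qquad
\tau_0=\tfrac12\left[(C^A{}_B-uN^A{}_B)L_A-c_BL\right]d\theta^B. \tag{3.2}
$$

Their curvatures are $\mathcal R_0=d\Gamma_0+\Gamma_0\wedge\Gamma_0$ and $\mathcal T_0=d\tau_0+\Gamma_0\wedge\tau_0$, where these two wedges are exterior products of forms. From them we build the two-form

$$
G_0=(\mathcal R_0)_{\mu\nu}\mathsf J^{\mu\nu}-2\,\mathsf P\cdot\mathcal T_0. \tag{3.3}
$$

**Theorem 1.** *For every $\kappa$, transport by (1.1) along curves that approach $\mathscr I^+$ differs by $O(R^{-\epsilon})$ from transport along the projected curves $(u(s),\theta(s))$ by*

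$$
\begin{aligned}
\dot{\mathsf P}&=-\Gamma_0(k)\mathsf P+\kappa\,G_0(\partial_u,k)\,L,\\
\dot{\mathsf J}&=-[\Gamma_0(k),\mathsf J]+\mathsf P\wedge\tau_0(k)-\kappa\,G_0(\partial_A,k)\,L\wedge L^A+\kappa u\,G_0(\partial_u,k)\,T\wedge L.
\end{aligned} \tag{3.4}
$$

The mass aspect does not appear in these equations. They depend only on the shear.

To prove the theorem, define one-forms $\Gamma$ and $\tau$ at finite radius by

$$
\phi(\nabla_kv)=\frac{d}{ds}(\phi v)+\Gamma(k)\,\phi v,\qquad \tau(k)=\phi(k)-\dot X-\Gamma(k)X. \tag{3.5}
$$

Substituting (2.5) into (1.1) gives the exact equations

$$
\dot{\mathsf P}+\Gamma(k)\mathsf P=f,\qquad \dot{\mathsf J}+[\Gamma(k),\mathsf J]=\mathsf P\wedge\tau(k)+X\wedge f. \tag{3.6}
$$

Here $f$ is the image under $\phi$ of the curvature term in (1.1). With $G_{ab}=R_{abcd}J^{cd}$, it is

$$
f=\kappa\left[G(n,k)L+G(\ell,k)\underline L-G(e_A,k)L^A\right]. \tag{3.7}
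$$

Appendix A shows that, in the basis $(du,\,dr/r,\,d\theta^A)$,

$$
\Gamma=\Gamma_0+O(r^{-\epsilon}),\qquad \tau=\tau_0+O(r^{-\epsilon}). \tag{3.8}
$$

These estimates may be differentiated once. This settles the case $\kappa=0$.

For $\kappa\ne0$ we must control $X\wedge f$, in which both $X$ and $J^{ab}$ are of order $r$. Let $\mathcal R$ and $\mathcal T$ be the curvatures of $(\Gamma,\tau)$. The first is the Riemann tensor in the frame (2.3). Since $\nabla$ has no torsion, Eq. (3.5) gives $\mathcal T=-\mathcal RX$. The pair symmetry of the Riemann tensor then yields

$$
G=\mathcal R_{\mu\nu}(\mathsf J-X\wedge\mathsf P)^{\mu\nu}=\mathcal R_{\mu\nu}\mathsf J^{\mu\nu}-2\,\mathsf P\cdot\mathcal T.
$$

By (3.8), $G=G_0+O(r^{-\epsilon})$ in the same basis. Since $G_0$ has no $dr$ component, for $k$ bounded in that basis we have

$$
G(n,k)=G_0(\partial_u,k)+O(r^{-\epsilon}),\quad rG(e_A,k)=G_0(\partial_A,k)+O(r^{-\epsilon}),\quad rG(\ell,k)=O(r^{-\epsilon}).
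$$

In $X\wedge f=rL\wedge f+uT\wedge f$, the first term of (3.7) drops out of $L\wedge f$. The other two terms absorb the factor of $r$.

The coefficients of the linear system (3.6) therefore equal the bounded coefficients of (3.4), up to $O(r^{-\epsilon})$. Grönwall's inequality and the bound (3.1) complete the proof. ∎

We will need two components of $G_0$. Set $p=\mathsf P\cdot L$, $P_A=\mathsf P\cdot L_A$, and $w_A=\mathsf J^{\mu\nu}L_\mu L_{A\nu}$. The forms (3.2) have no $du$ component, so the $uA$ components of their curvatures are their $u$ derivatives. This gives

$$
(G_0)_{uA}=(\partial_uN_A{}^B)(w_B+uP_B)+p\,D^BN_{AB}. \tag{3.9}
$$

Every symmetric trace-free tensor on the sphere satisfies

$$
D_BS_{CA}-D_CS_{BA}=q_{AB}D^DS_{CD}-q_{AC}D^DS_{BD}. \tag{3.10}
$$

On a cut where the news vanishes, this identity and (2.4) give

$$
(\mathcal T_0)_{AB}=-\tfrac12b\,\varepsilon_{AB}L,\qquad (G_0)_{AB}=bp\,\varepsilon_{AB},\qquad b\equiv\varepsilon^{AB}D_Ac_B. \tag{3.11}
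$$

The function $b$ vanishes identically if and only if the shear has electric parity.

### B. Trivial holonomy and preferred Poincaré subgroups

**Theorem 2.** *Fix any $\kappa$ and an interval $I$ of retarded time with nonempty interior. The holonomy of (3.4) is trivial for every loop in $I\times S^2$ if and only if $C_{AB}=\mathcal C_{AB}[\alpha]$ there, for some function $\alpha(\theta)$.*

This condition says that the region has shear-free Bondi frames. Those frames are related by Poincaré transformations, so they select a preferred Poincaré subgroup. The mass aspect is unrestricted, so the source may, for example, consist of several bodies moving apart.

Suppose that the condition holds. Then $\Gamma_0=0$, and $\tau_0=d\xi[\alpha]$ by (2.7). Also $G_0=0$, by (3.9) and (3.11). Along any curve, the solution of (3.4) is

$$
\mathsf P=\text{const},\qquad \mathsf J=\text{const}+\mathsf P\wedge\xi[\alpha](\theta). \tag{3.12}
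$$

This is path independent. The converse is proved in Appendix B. ∎

## IV. HOLONOMY OF A BURST IN NONLINEAR GRAVITY

### A. Calculation of the holonomy

Suppose that the news vanishes for $u\le u_-$ and for $u\ge u_+$, and that the shear there is $\mathcal C[\alpha_-]$ and $\mathcal C[\alpha_+]$, respectively. In between, the shear is arbitrary. Let $\alpha=\alpha_+-\alpha_-$ and $\xi=\xi[\alpha]$. The memory is $\Delta C_{AB}=\mathcal C_{AB}[\alpha]$.

Consider two distant observers in the directions $\theta_1$ and $\theta_2$. They may be accelerated or freely falling, provided their speeds in the frame (2.3) stay bounded away from that of light. Their angular positions then change by $O(1/R)$ during the burst.

The loop runs from observer 1 to observer 2 at early times, and then forward along the worldline of 2. It returns to 1 at late times and runs backward along the worldline of 1. The two connecting curves may be any curves that approach $\mathscr I^+$ within the early and late regions.

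**Theorem 3.** *As $R\to\infty$, the holonomy of (1.1) around this loop tends to*

$$
\mathsf P\mapsto\mathsf P,\qquad \mathsf J\mapsto\mathsf J+\Theta(\theta_2)-\Theta(\theta_1),\qquad
\Theta=\xi\wedge\mathsf P-2\kappa\,(\mathsf P\cdot D_A\xi)\,L\wedge L^A. \tag{4.1}
$$

*For any $\kappa$ and any single timelike $\mathsf P$, the memory is recovered from the holonomy by*

$$
\Delta C_{AB}=-\frac{2}{\mathsf P\cdot L}\,L_\mu L_{A\nu}\,D_B\Theta^{\mu\nu}. \tag{4.2}
$$

*In particular, the holonomy is trivial for all pairs of observers if and only if there is no memory.*

By Theorem 1, we may solve (3.4) one segment at a time.

- **Connecting curves.** By (3.12), $\mathsf P$ is constant on these. The early curve adds $\mathsf P\wedge\{\xi[\alpha_-](\theta_2)-\xi[\alpha_-](\theta_1)\}$ to $\mathsf J$. The late curve adds $\mathsf P\wedge\{\xi[\alpha_+](\theta_1)-\xi[\alpha_+](\theta_2)\}$. The sum is the $\xi\wedge\mathsf P$ part of (4.1).

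- **Worldlines.** In the limit these are generators of $\mathscr I^+$, so $k=\partial_u$. The equations become $\dot{\mathsf P}=0$ and $\dot{\mathsf J}=\kappa(G_0)_{uA}\,L\wedge L^A$. Adding $L\wedge L^A$ to $\mathsf J$ does not change $w_B$, so $p$, $P_B$, and $w_B$ are all constant. Integrating (3.9) by parts and using (2.7), we find

$$
\int_{u_-}^{u_+}(G_0)_{uA}\,du=-\Delta C_A{}^BP_B+p\,D^B\Delta C_{AB}=-2\,\mathsf P\cdot D_A\xi. \tag{4.3}
$$

The two worldlines are traversed in opposite directions, and together they give the $\kappa$ part of (4.1).

To obtain (4.2), differentiate $\Theta$ and contract with $L_\mu L_{A\nu}$. The derivative of the $\kappa$ term is a combination of $L\wedge L^C$, $L_B\wedge L^C$, and $L\wedge T$. The contraction annihilates all three. The remaining term gives $-p\,L_A\cdot D_B\xi=-\frac12p\,\Delta C_{AB}$. ∎

The burst need not have finite duration. Suppose that $|u|(|N|+|DN|)+u^2|\partial_uN|\to0$ uniformly as $u\to\pm\infty$, and that the shear tends to $\mathcal C[\alpha_\pm]$ with two angular derivatives. Then the extra terms in (3.4) on the cuts $u=u_\pm$ tend to zero, as do the boundary terms in (4.3). Equation (4.1) holds when $u_\pm\to\pm\infty$ is taken after $R\to\infty$.

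### B. Relation to the memory effect

For affine transport, the holonomy is the pure translation $\mathsf J\mapsto\mathsf J-\Delta\xi\wedge\mathsf P$, with $\Delta\xi=\xi(\theta_1)-\xi(\theta_2)$. For neighboring observers, its transverse part is $-\frac12\Delta C_{AB}\,\delta\theta^B$. This is the displacement memory found in [3], with $h^\infty_{AB}=\Delta C_{AB}/r$.

At finite separation, the translation can be written in terms of the energy flux. The divergence of (2.7) is $D^2\xi=-\frac12(D^AD^B\Delta C_{AB})L$. The Bondi mass-loss equation [12] is

$$
\partial_um=\tfrac14D^AD^BN_{AB}-\tfrac18N_{AB}N^{AB}.
$$

Combining the two gives

$$
D^2\xi=-2\rho L,\qquad \rho=\Delta m+\tfrac18\int N_{AB}N^{AB}\,du. \tag{4.4}
$$

The Green's function of $D^2$ is $(4\pi)^{-1}\ln(1-\hat{\mathbf x}\cdot\hat{\mathbf x}')$. Hence

$$
\Delta\xi=\frac1{2\pi}\oint\rho\,L\,\ln\frac{1-\hat{\mathbf x}\cdot\hat{\mathbf x}_2}{1-\hat{\mathbf x}\cdot\hat{\mathbf x}_1}\;d\Omega. \tag{4.5}
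$$

The two terms of $\rho$ give the ordinary memory and Christodoulou's nonlinear memory [13].

When there is memory, only $\kappa=0$ makes all of the holonomies Poincaré transformations. A Poincaré transformation that fixes every $\mathsf P$ is a translation, which requires $D_B\Theta\wedge\mathsf P=0$. Contracting this three-form with $L$ and two independent $L_A$ gives $\kappa\,p\,(\mathsf P\cdot D_A\xi)=0$ for all $\mathsf P$. Thus $\kappa D_A\xi=0$.

## V. RELATION TO THE BMS CHARGES

We use the standard charges of Ashtekar and Streubel, Dray and Streubel, and Wald and Zoupas [14]. The charge $Q$ is linear on the BMS algebra. In a nonradiative vacuum region it is independent of the cut, and $Q[\alpha\partial_u]=\langle m\alpha\rangle$ (see [12], Sec. III B).

### A. The supertranslation ambiguity as a sum of holonomies

A Lorentz generator $\omega_{\mu\nu}$ defines a conformal Killing field $Y^A$ through $\omega L=Y^AL_A-\frac12(D_AY^A)L$. The BMS angular momentum of a Bondi frame is defined by

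$$
\tfrac12\omega_{\mu\nu}\mathsf J_{\rm BMS}^{\mu\nu}=Q\left[Y^A\partial_A+\tfrac12u(D_AY^A)\partial_u\right].
$$

In the frame $u'=u+\alpha$, this generator is replaced by one that differs from it by $-Y(\alpha)\partial_u$, where $Y(\alpha)=Y^AD_A\alpha-\frac12\alpha D_AY^A$. Equation (2.6) gives $\frac12\omega_{\mu\nu}(\xi\wedge L)^{\mu\nu}=\xi\cdot\omega L=-Y(\alpha)$. The usual transformation law in a nonradiative region therefore takes the form

$$
\mathsf J'_{\rm BMS}-\mathsf J_{\rm BMS}=\frac1{4\pi}\oint\xi\wedge(mL)\,d\Omega. \tag{5.1}
$$

Apply this after a burst, with the unprimed frame shear-free at early times and the primed frame shear-free at late times. Fix the translation freedom by requiring $\xi(\theta_1)=0$.

The integrand of (5.1) is then the change that the affine holonomy between $\theta_1$ and $\theta$ produces in the angular momentum of the momentum element $mL\,d\Omega/4\pi$. The sum of these changes is exactly the difference between the final angular momenta defined by the two preferred Poincaré subgroups. No stationarity is needed for this statement.

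### B. The change in angular momentum as an average over observers

Now let the early and late regions be stationary, with positive masses. Each has a canonical Bondi frame ([12], Sec. II D), in which $\partial_u$ is a Killing field and

$$
U=1-2M/r+O(r^{-2}),\quad \beta=O(r^{-2}),\quad h_{AB}=q_{AB}+O(r^{-2}),\quad V^A=O(r^{-3}). \tag{5.2}
$$

We use one property of the local measurement of [4], given in its Eq. (2.11) and Sec. III B. In the canonical frame, the measured pair satisfies $\mathsf P\to MT$ and $\mathsf J\to\mathsf J_{\rm BMS}$ as $r\to\infty$ at fixed $u$.

Choose a Bondi frame that is shear-free at early times and at rest with respect to the final source. Each observer measures the final momenta, transports them back along her worldline using (1.1), and subtracts her measurement of the initial momenta. Call the resulting change in angular momentum $\delta\mathsf J(\theta)$. By (3.12), transport between observers in the early region leaves these components unchanged, so they can collect and average their results.

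**Theorem 4.** *For every $\kappa$, in the limit $r\to\infty$,*

$$
\delta\mathsf J(\theta)=\Delta\mathsf J_{\rm BMS}-\big(\Theta(\theta)-\langle\Theta\rangle\big),\qquad\text{and hence}\qquad \langle\delta\mathsf J\rangle=\Delta\mathsf J_{\rm BMS}. \tag{5.3}
$$

*Here $\Theta$ is evaluated on the final momentum $\mathsf P_+=M_+T$, and $\Delta\mathsf J_{\rm BMS}$ is the change in the BMS angular momentum of the chosen frame.*

*For $\kappa=0$, all observers agree on the rotation components of $\delta\mathsf J$. They disagree on the center of mass by a spatial vector $\mathbf d(\theta)$ that satisfies the sharp bounds*

$$
\tfrac18\langle\Delta C_{AB}\Delta C^{AB}\rangle\le\langle|\mathbf d|^2\rangle\le\tfrac5{16}\langle\Delta C_{AB}\Delta C^{AB}\rangle. \tag{5.4}
$$

The derivation has four steps.

1. The chosen frame differs from the early canonical frame by a Poincaré transformation. By (2.8), every observer's initial measurement equals the initial BMS charge.

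2. Let $u'=u+\alpha$ be the late canonical frame. By (2.8), the final measurement is $\mathsf J'_{\rm BMS}-\xi(\theta)\wedge\mathsf P_+$. By (4.3), transporting it backward turns it into $\mathsf J'_{\rm BMS}-\Theta(\theta)$.

3. Integration by parts gives $\langle\xi\rangle=\langle\alpha(4T-3L)\rangle$ and $\langle Y(\alpha)\rangle=-\frac32\langle\alpha D_AY^A\rangle$. Both depend only on the $l\le1$ part of $\alpha$, for which $\xi$ is constant. Since $m=M_+$, Eq. (5.1) reduces to $\mathsf J'_{\rm BMS}-\mathsf J_{\rm BMS}=\langle\xi\rangle\wedge\mathsf P_+$.

4. By (2.4), the average of the $\kappa$ term of $\Theta$ is $4\kappa M_+\langle(T\cdot\xi)\,L\wedge T\rangle$. This vanishes, because $L\wedge T$ is purely $l=1$ and $T\cdot\xi=-\frac12(D^2+2)\alpha$ has no $l=1$ part. Thus $\langle\Theta\rangle=\langle\xi\rangle\wedge\mathsf P_+$, and (5.3) follows.

For $\kappa=0$ we have $\Theta-\langle\Theta\rangle=M_+\mathbf d\wedge T$, where $\mathbf d$ is the spatial part of $\xi-\langle\xi\rangle$. Decompose $\alpha$ into harmonics $\alpha_l$, and put $\lambda=l(l+1)$. Equation (2.6) gives

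$$
\langle|\mathbf d|^2\rangle=\sum_{l\ge2}\lambda\left(1+\tfrac14\lambda\right)\langle\alpha_l^2\rangle,\qquad
\langle\Delta C_{AB}\Delta C^{AB}\rangle=\sum_{l\ge2}2\lambda(\lambda-2)\langle\alpha_l^2\rangle.
$$

The ratio of the coefficients decreases from $5/16$ at $l=2$ to $1/8$ as $l\to\infty$. This proves (5.4). ∎

## VI. LOOPS THAT DO NOT APPROACH NULL INFINITY

The preceding results require bounded retarded time. We now identify what changes for longer loops, and modify the transport law to deal with them.

### A. Affine holonomy in the Schwarzschild spacetime

For the Schwarzschild metric, Appendix A gives exactly

$$
\Gamma(k)=\frac M{r^2}\,L\wedge(r\dot L-\dot uT),\qquad \phi(k)=\dot X-\frac Mr\,\dot u\,L. \tag{6.1}
$$

It follows that

$$
\tau=-\left[\frac{2M}rL+\frac{Mu}{r^2}(L-T)\right]du-\frac{Mu}r\,dL.
$$

Take the loop of Sec. IV at $r=R$, with $u$ ranging from $0$ to $\sigma R$. The integral of $|\Gamma|$ is $O(M/R)$. The limiting affine holonomy therefore fixes $\mathsf P$ and adds to $\mathsf J$ the term

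$$
\mathsf P\wedge\oint\tau=M\left(\sigma+\tfrac12\sigma^2\right)\left[L(\theta_2)-L(\theta_1)\right]\wedge\mathsf P. \tag{6.2}
$$

This confirms the estimate of Sec. I B. The effect survives for every fixed $\sigma>0$, so some restriction on retarded time is necessary for affine transport.

### B. A transport law for all large loops

In a stationary region, the local procedures of [3,4] return a mass $M_*$, a distance $r_*$, a source four-velocity $t_*$, and an outward radial unit vector. Each has fractional error $O(1/r)$. Let $\ell_*$ be the sum of the two unit vectors, and define

$$
W(k)=\frac{M_*}{r_*^2}\,\ell_*\wedge\left[k+2(\ell_*\cdot k)\,t_*\right],\qquad \tilde k=k-\frac{M_*}{r_*}(\ell_*\cdot k)\,\ell_*. \tag{6.3}
$$

The modified law is

$$
\nabla_kP=W(k)P,\qquad \nabla_kJ=[W(k),J]+P\wedge\tilde k. \tag{6.4}
$$

It amounts to using the flat Kerr-Schild background of the locally measured Schwarzschild field. Outside the stationary regions we set $W=0$ and $\tilde k=k$, which gives affine transport. Along any curve, (6.4) acts by a Poincaré transformation.

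Call a family of curves in a stationary region *large* if, in the canonical frame,

$$
R/K\le r\le KR,\qquad |u|\le KR,\qquad \int\|k\|\,ds\le KR,\qquad \|k\|\equiv|\dot u|+|\dot r|+r|\dot\theta|. \tag{6.5}
$$

This class includes the Schwarzschild loops of [3] and those of Sec. VI A.

**Theorem 5.** *(a) In canonical Bondi components, transport by (6.4) along large curves has Lorentz part $1+O(R^{-2})$ and translation part $O(R^{-1})$. It is therefore asymptotically path independent for every pair $(P^a,J^{ab})$.*

*(b) Let a burst separate two stationary regions. Consider loops in which large curves alternate with a fixed number of crossings of the burst. Suppose that the crossings approach $\mathscr I^+$ along the generators $\theta_i$, with $s_i=+1$ for future-directed crossings and $s_i=-1$ for past-directed ones. Then the holonomy of (6.4), based at the end of any crossing, tends to*

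$$
\mathsf P\mapsto\mathsf P,\qquad \mathsf J\mapsto\mathsf J+\sum_is_i\,\xi(\theta_i)\wedge\mathsf P. \tag{6.6}
$$

In Bondi components, (6.4) is Eq. (3.6) with $f=0$ and with $(\Gamma,\tau)$ replaced by

$$
\tilde\Gamma(k)=\Gamma(k)-\phi W(k)\phi^{-1},\qquad \tilde\tau(k)=\phi(\tilde k)-\dot X-\tilde\Gamma(k)X.
$$

First take the Schwarzschild metric, with $M_*=M$, $r_*=r$, $t_*=\partial_u$, and $\ell_*=\ell$. Since $\ell\cdot k=-\dot u$, Eq. (6.1) shows that $\tilde\Gamma$ and $\tilde\tau$ vanish identically.

For a general metric (5.2), the frame differs from the Schwarzschild frame by fractional terms of order $r^{-2}$. These terms are independent of $u$, so each derivative along a frame vector supplies another factor of $1/r$. The measurement errors change $W(k)$ by $O(r^{-3})\|k\|$ and $\tilde k$ by $O(r^{-2})\|k\|$. Because $X=O(R)$, we obtain

$$
\tilde\Gamma(k)=O(R^{-3})\|k\|,\qquad \tilde\tau(k)=O(R^{-2})\|k\|.
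$$

Integrating along a curve that satisfies (6.5) proves (a).

For (b), use (a) to replace each large curve by a curve on $u=u_\pm$ that has the same endpoints and approaches $\mathscr I^+$. By (2.8), the error tends to zero in any fixed Bondi frame.

On the replacement curves, $\phi W\phi^{-1}$, $\phi W\phi^{-1}X$, and $\phi(\tilde k-k)$ are all $O(1/r)$ in the basis used in (3.8). For the second of these, note that the expression (6.1) satisfies $\Gamma(k)L=(M/r^2)\dot u\,L$. The modified law thus has the same limit there as affine transport.

By (3.4) with $\kappa=0$, the crossings leave the Bondi components unchanged. Summing the contributions (3.12) of the remaining curves gives (6.6). ∎

## VII. CONCLUSIONS

The holonomy of angular momentum isolates the supertranslation ambiguity when the loops approach null infinity and the angular momentum is referred to a point near the source. This holds in the nonlinear theory and for every law in the family (1.1). Affine transport is the only member for which the holonomy of a burst with memory is always a Poincaré transformation. The modified law (6.4) extends this property to loops whose duration is comparable to their radius. Averaging the observers' results gives the change in the BMS angular momentum, and their variance measures the memory.

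Two limitations remain. First, our limits concern $\mathsf P$ and $\mathsf J$. The angular momentum about the observer's own location grows like $r$, and it is sensitive to $O(1/r)$ changes in $\mathsf P$. We have not computed those changes through the burst, where they include the subleading boosts and rotations discussed in [3].

Second, Theorems 4 and 5 assume stationary early and late regions, because the local measurement procedures do. Theorems 1–3 and Eq. (5.1) do not need this assumption.

## Appendix A: Connection coefficients

Here we derive (3.8) and (6.1). We take components on a local orthonormal dyad of $q_{AB}$. From (2.2) and (2.3),

$$
\begin{aligned}
[\ell,e_A]&=-\left(r^{-1}\delta_A^B-\tfrac12r^{-2}C_A{}^B\right)e_B+O(r^{-2-\epsilon}),\\
[\ell,n]&=r^{-2}c^Ae_A+O(r^{-2})\,\ell+O(r^{-2-\epsilon}),\\
[n,e_A]&=\tfrac12r^{-1}\left(\delta_A^B-N_A{}^B\right)e_B+O(r^{-2})\,\ell+O(r^{-1-\epsilon})\,e_B.
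\end{aligned} \tag{A1}
$$

None of these has an $n$ component. The commutator $[e_A,e_B]$ is tangent to the spheres, and it equals its value for a round sphere of radius $r$ up to $O(r^{-2})$.

For frame vectors, the Koszul formula reads

$$
2\,z\cdot\nabla_xy=[x,y]\cdot z-[y,z]\cdot x+[z,x]\cdot y.
$$

It gives $\nabla_\ell\ell=0$ and

$$
\begin{aligned}
e_A\cdot\nabla_{e_B}\ell&=r^{-1}q_{AB}-\tfrac12r^{-2}C_{AB}+O(r^{-2-\epsilon}),\\
n\cdot\nabla_{e_A}\ell=e_A\cdot\nabla_n\ell&=-\tfrac12r^{-2}c_A+O(r^{-2-\epsilon}),\\
e_A\cdot\nabla_{e_B}n&=-\tfrac12r^{-1}(q_{AB}-N_{AB})+O(r^{-1-\epsilon}).
\end{aligned} \tag{A2}
$$

The coefficients $n\cdot\nabla_n\ell$, $e_A\cdot\nabla_nn$, and $e_A\cdot\nabla_\ell n$ are $O(r^{-2})$. The coefficients $e_A\cdot\nabla e_B$ equal their round-sphere values up to $O(r^{-1-\epsilon})$ along each frame vector.

A tangent vector with $|\dot u|+|\dot r|/r+|\dot\theta|\le1$ has the expansion

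$$
k=\dot u\,n+\left(\dot r+\tfrac12\dot u\right)\ell+\left(r\dot\theta^A+\tfrac12C^A{}_B\dot\theta^B\right)e_A+O(r^{-\epsilon}). \tag{A3}
$$

Inserting this into (A2), we find

$$
\begin{aligned}
\nabla_k\ell&=\dot\theta^Ae_A+\tfrac12r^{-1}c_A\dot\theta^A\,\ell+O(r^{-1-\epsilon}),\\
\nabla_kn&=-\tfrac12\left(\dot\theta^A-N^A{}_B\dot\theta^B\right)e_A+O(r^{-\epsilon}).
\end{aligned} \tag{A4}
$$

The shear cancels from the $e_A$ component of the first line.

Now subtract the flat derivatives $\dot L=\dot\theta^AL_A$ and $\dot{\underline L}=-\frac12\dot\theta^AL_A$. The antisymmetric matrix $\Gamma(k)$ is determined by its action on $L$ and $\underline L$ and by its transverse rotation, which is $O(r^{-\epsilon})$. Hence

$$
\Gamma(k)=\Gamma_0(k)+O(r^{-\epsilon}),\qquad r\,\Gamma(k)L=\tfrac12c_A\dot\theta^AL+O(r^{-\epsilon}).
$$

Equation (A3) gives $\phi(k)-\dot X=\frac12C^A{}_B\dot\theta^BL_A+O(r^{-\epsilon})$. We also have $\Gamma_0(k)T=\frac12N^A{}_B\dot\theta^BL_A$. Substituting these three results into

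$$
\tau(k)=\phi(k)-\dot X-r\,\Gamma(k)L-u\,\Gamma(k)T
$$

proves (3.8). We have used only first derivatives of the metric, so the estimates may be differentiated once more.

In the Schwarzschild spacetime, the only changes from flat space are

$$
n\cdot\nabla_n\ell=-\frac M{r^2},\qquad e_A\cdot\nabla_{e_B}n=-\frac U{2r}q_{AB},
$$

together with the replacement of $\dot r+\frac12\dot u$ by $\dot r+\frac12U\dot u$ in (A3). These give (6.1).

## Appendix B: Trivial holonomy implies removable shear

Suppose that (3.4) has trivial holonomy on $I\times S^2$. Then any value of $(\mathsf P,\mathsf J)$ at any point extends to a smooth solution on the whole region.

We first show that the news vanishes. The $\kappa$ term in the equation for $\mathsf P$ is proportional to $L$. Therefore, for every $\kappa$,

$$
L\cdot D_B\mathsf P=0,\qquad L_A\cdot D_B\mathsf P=\tfrac12pN_{AB}.
$$

With (2.4), these imply

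$$
D_Ap=P_A,\qquad D_AD_Bp=\tfrac12pN_{AB}+q_{AB}(\mathsf P\cdot T-p). \tag{B1}
$$

Thus $pN_{AB}=-\mathcal C_{AB}[p]$ has electric parity, and $\varepsilon^{AB}D_AD^C(pN_{BC})=0$.

Evaluate this identity at a point where $p=0$. There $D_AD_Bp$ is pure trace, by (B1). Using (3.10), the identity reduces to

$$
2\,\varepsilon^{AB}P_A\,D^CN_{BC}=0.
$$

At any chosen point we may take $p=0$ with $P_A$ arbitrary. Hence $D^CN_{BC}=0$ everywhere. A symmetric, trace-free, divergence-free tensor on the round sphere vanishes, so $N_{AB}=0$.

It remains to show that the shear has electric parity. Now $\mathsf P$ is constant, and (3.4) and (3.11) give

$$
D_B\mathsf J=\mathsf P\wedge(\tau_0)_B-\kappa\,bp\,\varepsilon_{AB}\,L\wedge L^A.
$$

Apply $\varepsilon^{CB}D_C$ to both sides, and use (2.4), (3.11), and $L\wedge\mathsf P=L\wedge(P_AL^A-pT)$. The result is

$$
0=L\wedge\left\{-\tfrac12(1+4\kappa)\,bp\,T+\left[\tfrac12(1-2\kappa)\,bP_A-\kappa\,pD_Ab\right]L^A\right\}. \tag{B2}
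$$

Choosing $\mathsf P=T$ gives $(1+4\kappa)b=0$. Choosing $p=0$ and $P_A\neq0$ at the point in question gives $(1-2\kappa)b=0$. The two factors cannot both vanish, so $b=0$. The shear is therefore independent of $u$ and has electric parity, as claimed.
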